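\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathfrak V}
\newcommand{\Roots}{\mathcal R}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\Norm}{\operatorname{N}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}
\title[Subgroups with the same verbal subgroup]
{Subgroups of free groups with the same verbal subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $V$ be an arbitrary set of group words. We show that a subgroup $H$
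of a free group is determined by its verbal subgroup $V(H)$ whenever
$V(H)\ne1$. For the commutator word this is a recent theorem of
Tursunbaev. It follows that the analogue of Shpilrain's Problem F15 has
a positive answer for every proper variety of groups.
\end{abstract}
\maketitle

\section{Introduction}

In 1955, Auslander and Lyndon~\cite{AL} showed that a normal subgroup of
a noncyclic free group can be recovered from its derived subgroup. The
same question for other verbal subgroups was studied by
Dunwoody~\cite{Dun} and P.\,M.~Neumann~\cite{PN}, and was settled for
normal subgroups by Bronshtein~\cite{Br}.

Without normality, even the case of the derived subgroup remained open
until 2026. Shpilrain had asked whether a noncyclic subgroup $R$ of a
free group is normal as soon as $R'$ is; see
\cite[Problem~11.124]{Kourovka} and \cite[Problem~F15]{KMS}.
Tursunbaev~\cite{T1} solved this problem by proving that $H'=K'\ne1$
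implies $H=K$ for arbitrary subgroups of a free group. In~\cite{T2} he
also proved that, in a noncyclic free group, $R'\le S'$ implies $R\le S$
when only $R$ is assumed normal. Both papers concern the commutator word.
By iteration, their results extend to the terms of the derived series.

We extend the theorem of~\cite{T1} to all verbal subgroups. For a set of
words $V$, let $V(H)$ be the subgroup generated by their values in $H$.
Groups act on the right, $a^b=b^{-1}ab$ and $[a,b]=a^{-1}a^b$.

\begin{theorem}\label{thm:main}
Let $V$ be any set of group words, and let $H$ and $K$ be subgroups of a
free group $F$. Then
\[
V(H)=V(K)\ne1\quad\Longrightarrow\quad H=K.
\]
\end{theorem}

\begin{corollary}[F15 for all words]\label{cor:F15}
Suppose that $V$ contains a nontrivial reduced word. If $R$ is a
noncyclic subgroup of a free group $F$ and $V(R)\triangleleft F$, then
$R\triangleleft F$.
\end{corollary}

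\begin{proof}
A noncyclic free group satisfies no nontrivial law, so $V(R)\ne1$. For
$f\in F$ we have $V(R^f)=V(R)^f=V(R)$, and the theorem gives $R^f=R$.
\end{proof}

For example, a noncyclic subgroup $H$ is determined by any one term
$\gamma_n(H)$ of its lower central series, by $H'H^n$, by the subgroup
$H^n$ generated by its $n$th powers, or by its $n$-Engel verbal subgroup,
for any $n\ge1$. The theorem is about equalities; we do not claim a
verbal version of the inclusion theorem of~\cite{T2}.

From~\cite{T1} we take the plan of making the common subgroup $D$ normal,
treating finite index separately, and studying the family of all
subgroups with verbal subgroup $D$ through finite pieces of their
Schreier graphs. The restriction to a finitely generated free factor is
as in~\cite{T2}. The central step of~\cite{T1} relies on the
commutativity of $H/D$, and we argue differently. If $H\nleq K$, we look
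for a wreath product which is involved in $H/D$ but violates its laws.
The search depends on the locally virtually nilpotent radical of $H/D$.
The classification of finite simple groups is used once, in
Section~\ref{sec:small}, and is not needed for soluble varieties.

\section{Classical results and laws of wreath products}

Call a group \emph{small} if all its finitely generated subgroups are
virtually nilpotent.

\begin{proposition}\label{prop:classical}\leavevmode
\begin{itemize}
\item[(a)] \textup{\cite{KS}} If $L$ is a free factor of a free group $F$
and $H\le F$, then $H\cap L$ is a free factor of $H$. A finitely
generated subgroup containing a nontrivial normal subgroup of $F$ has
finite index.
\item[(b)] \textup{(Gasch\"utz~\cite{Ga})} If $E$ is free of finite rank
$n\ge1$, $N\triangleleft E$ has finite index, and the prime $p$ does not
divide $[E:N]$, then
$N/N'N^p\cong\mathbb F_p\oplus\mathbb F_p[E/N]^{n-1}$ as $E/N$-modules.
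\item[(c)] \textup{(Trofimov~\cite{Tr})} Let a group act
vertex-transitively on a connected locally finite graph, each element
having bounded displacement. Then there is an invariant partition into
finite blocks on which the induced group is free abelian of finite rank.
\item[(d)] \textup{(Stallings~\cite{St}; Thomassen~\cite{Th})} A finitely
generated group without noncyclic free subgroups is virtually cyclic or
one-ended. A one-ended locally finite Cayley graph contains arbitrarily
many disjoint rays.
\item[(e)] \textup{(Baer; see \cite[\S2.3]{Rob})} Every group $Y$ has a
largest small normal subgroup $\Rad Y$. It contains all small subnormal
subgroups.
\item[(f)] \textup{(Jones~\cite{Jo}, with the classification)} Only
finitely many nonabelian finite simple groups satisfy a given nontrivial
law.
\item[(g)] \textup{(Scott~\cite{Sc})} A subdirect product of finitely
many nonabelian finite simple groups is a direct product of full diagonal
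subgroups on disjoint sets of factors.
\end{itemize}
\end{proposition}

From now on, the variety $\V$ defined by $V$ is not the variety of all
groups. Let $A$ be its free group on $x_1,x_2,\dots$, and let
$A_n=\langle x_1,\dots,x_n\rangle$. On a given element of $A$, every
endomorphism agrees with a surjective one. So a subgroup of $A$ mapped
into itself by all surjective endomorphisms is fully invariant, and hence
verbal~\cite{HN}. In particular, $\Rad A$ is verbal.

Fix the length $\ell$ of some nontrivial reduced law of $\V$. For
$Y\in\V$, let $\nu(Y)$ be the largest number of distinct variables in a
reduced law of $Y$ of length $\ell$. Passing to a subgroup or a quotient
cannot decrease $\nu$. Up to renaming there are finitely many words of
length $\ell$, so we can fix $r\ge1$ such that every $Y\in\V$ has an
$r$-generated subgroup with the same value of $\nu$. Thus
\begin{equation}\label{eq:nu}
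\nu(A_r)\le\nu(Y)\qquad(Y\in\V).
\end{equation}

A \emph{cocycle} for an action of $Y$ on $\Omega$ is a map $\rho$ from
$\Omega\times Y$ to a group such that
$\rho(v,gh)=\rho(v,g)\rho(vg,h)$. We call $\rho(v,g)$ the \emph{label} of
$g$ at $v$. The next proof is the usual rewriting of a law in a wreath
product; compare \cite[Chapter~2]{HN} and~\cite{Ab}.

\begin{lemma}\label{lem:wreath}
Let $Y\in\V$ act on $\Omega$ with a cocycle $\rho$, and let $h\in Y$ move
a point $o$. Suppose that $P\le Y$ fixes
$\Delta=\{oh^i:|i|\le2\ell\}$ pointwise, that $\rho(v,P)=1$ for
$v\in\Delta\setminus\{o\}$, and that
\begin{equation}\label{eq:twist}
\rho(o,h^m)\in\rho(o,P)\quad\text{whenever $1\le m\le2\ell$ and $oh^m=o$.}
\end{equation}
Then $\nu(Y)<\nu(\rho(o,P))$. In particular, if $C\ne1$ is cyclic and
$Q\wr C\in\V$, then $\nu(Q\wr C)<\nu(Q)$.
\end{lemma}

\begin{proof}
If $o\langle h\rangle$ has $m\le2\ell$ points, then \eqref{eq:twist} lets
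us replace $h$ by some $ph$, $p\in P$, so that $\rho(o,h^m)=1$. In all
cases there is now a function $f$ on $\Omega$ with
$f(oh^i)=\rho(o,h^i)$ for $|i|\le\ell$. Replacing $\rho(v,g)$ by
$f(v)\rho(v,g)f(vg)^{-1}$, we may assume that $\rho(oh^i,h)=1$ for
$-\ell\le i<\ell$.

Let $\Delta_0=\{oh^i:|i|\le\ell\}$. For $p\in P$ and $|i|\le\ell$, the
element $h^{-i}ph^i$ fixes $\Delta_0$ pointwise. Its label is $\rho(o,p)$
at $oh^i$ and is trivial elsewhere on $\Delta_0$. So products of such
elements have arbitrarily prescribed labels from $\rho(o,P)$ on
$\Delta_0$.

Take a reduced law $w$ of $Y$ of length $\ell$ in $\nu(Y)$ variables. As
$Y\ne1$, some variable occurs twice. Let $x^{\pm1}ux^{\pm1}$ be a
shortest subword with a repeated variable. Put $\epsilon_y=1$ for one
variable $y$ of $u$, or for $y=x$ if $u$ is empty, and $\epsilon_y=0$ for
all other variables. Substitute $y\mapsto p_yh^{\epsilon_y}$, where $p_y$
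is a product as above with labels $z_{y,v}$, $v\in\Delta_0$. The label of
$w$ at $o$ is obtained by replacing each letter $y^{\pm1}$ by some
$z_{y,v}^{\pm1}$, where $v$ depends only on the position of the letter.
The two chosen occurrences of $x$ receive different points $v$. We obtain
a reduced law of $\rho(o,P)$ of length $\ell$ with more variables than
$w$.
\end{proof}

Write $C_\infty=\Z$ and
$\Wr(m_0,\dots,m_d)=\Wr(m_1,\dots,m_d)\wr C_{m_0}$, the empty product
being trivial. A word is a law of $Q\wr C_m$ exactly when, for every
substitution in $C_m$, its value is trivial and the word rewritten as
above is a law of $Q$. Induction gives the following standard fact.

\begin{lemma}\label{lem:limit}
Replacing some entries $\infty$ of $\Wr(m_0,\dots,m_d)$ by positive
integers preserves all laws. A given word which is not a law remains so
if these integers are all large enough.
\end{lemma}

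\section{The finite-index case}

Until Section~\ref{sec:proof}, $E$ is a noncyclic free group of finite
rank and $1\ne D\triangleleft E$. For $K\le E$, let $\Gamma_K$ be the
Schreier graph for a basis of $E$, with vertex set
$\Omega_K=K\backslash E$ and base vertex $o=K$. For a prime $q$, an
element of $K$ lies in $K'K^q$ exactly when the $1$-chain of its loop at
$o$ vanishes modulo $q$.

\begin{lemma}\label{lem:power}
Let $H,K\le E$ have finite index, with $V(H)=V(K)=D$. If
$h\in H\setminus K$ and $h^q\in K$ for a prime $q$, then $h^q\in K'K^q$.
\end{lemma}

\begin{proof}
Suppose not. We show that, for any $e\ge0$ and any number $d\ge0$ of
entries $\infty$,
\begin{equation}\label{eq:climb}
\Wr(q^e,\infty,\dots,\infty)\in\V\quad\Longrightarrow\quad
\Wr(q^{e+1},\infty,\dots,\infty)\in\V.
\end{equation}
Starting from the trivial group and using Lemma~\ref{lem:limit}, we then
find all the groups $\Wr(\infty,\dots,\infty)$ in $\V$. This is
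impossible, since $\nu$ strictly decreases along them by
Lemma~\ref{lem:wreath}.

Let $S_0$ be the kernel of a homomorphism $K\to C_{q^e}$ sending $h^q$ to
a generator. The cycle of $h$ through the base vertex of $\Omega_{S_0}$
has length $q^{e+1}$. Given $S_{i-1}$, choose $N_i\triangleleft E$ of
finite index inside $S_{i-1}\cap H$, and a prime $p_i>[E:N_i]$. By
Proposition~\ref{prop:classical}(b), $N_i$ maps equivariantly onto the
permutation module $\mathbb F_{p_i}[\Omega_{S_{i-1}}]$. By the
Schur--Zassenhaus theorem, the corresponding quotient of $E$ is the
permutational wreath product of $C_{p_i}$ by $E/N_i$. Its imprimitive
action gives $S_i\triangleleft S_{i-1}$ of index $p_i$ such that $N_i$
induces all fibrewise translations of $\Omega_{S_i}\to\Omega_{S_{i-1}}$.

The group induced by $K$ on $S_d\backslash K$ embeds in
$\Wr(q^e,p_1,\dots,p_d)$, which lies in $\V$ under the hypothesis of
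\eqref{eq:climb}. Hence $D\le S_d$, and the group induced by $H$ on
$\Omega_{S_d}$ lies in $\V$. It is a subgroup of
$\Wr(p_1,\dots,p_d)\wr\operatorname{Sym}(\Omega_{S_0})$. It contains the
whole base group, which is generated by the images of $N_1,\dots,N_d$.
Adjoining $h$, we get $\Wr(q^{e+1},p_1,\dots,p_d)\in\V$. The primes can
be arbitrarily large, so \eqref{eq:climb} follows from
Lemma~\ref{lem:limit}.
\end{proof}

\begin{proposition}\label{prop:finiteindex}
If $H,K\le E$ have finite index and $V(H)=V(K)=D$, then $H=K$.
\end{proposition}

\begin{proof}
We prove $H\le K$ by induction on $[E:K]$, for all $E$ at once. If this
fails, choose $h\in H$ such that $\Delta=o\langle h\rangle\subseteq
\Omega_K$ has prime size $q$.

Let $x$ be a primitive element of $E$. We claim that the least $m\ge1$
with $x^m\in S$ is the same for all $S$ of finite index with $V(S)=D$.
Otherwise there are such subgroups $S_1,S_2$, with exponents $m_1,m_2$,
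and a prime $p$ occurring to a higher power in $m_2$ than in $m_1$. For
$n=\operatorname{lcm}(m_1,m_2)$ we have $x^{n/p}\in S_1\setminus S_2$.
Also $x^{m_2}$ is primitive in $S_2$ and $p\nmid n/m_2$, so
$x^n\notin S_2'S_2^p$. This contradicts Lemma~\ref{lem:power}.

Thus $x^m\in H$, and all cycles of $x$ on $\Omega_K$ have length $m$. Use
a basis containing $x$. By Lemma~\ref{lem:power}, the chains of $h^q$ and
$(x^mh)^q$ vanish modulo $q$. Their difference is the sum, over
$v\in\Delta$, of the $x$-cycles through $v$. Hence $\Delta$ lies in a
single $x$-cycle.

Call two vertices equivalent if they lie in a common cycle of every
primitive element. This relation is $E$-invariant, and the stabilizer
$K^+$ of the class of $o$ contains $K$ and $h$. If $K^+=E$, all primitive
elements are transitive on $\Omega_K$. But then, for distinct basis
elements $x,y$, some primitive element $xy^i$ fixes $o$, which forces
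$K=E$. So $[K^+:K]<[E:K]$, and induction gives $K^g\le K$ for all
$g\in K^+$.

Therefore $K$ is normal of index $q$ in the free group
$\langle K,h\rangle$. Lift the quotient map onto $\Z/q$ to a map to
$\Z/q^2$. The lift kills $K'K^q$ but not $h^q$, contrary to
Lemma~\ref{lem:power}.
\end{proof}

\section{Labellings of Schreier graphs}

Put
\[
\Roots=\{S\le E: V(S)=D,\ [E:S]=\infty\}.
\]
This family is invariant under conjugation. We give the set of subgroups
of $E$ the compact metrizable topology induced from $\{0,1\}^E$. Thus
$S_n\to S$ means that each ball about $o$ in $\Gamma_{S_n}$ eventually
agrees with that in $\Gamma_S$.

If $d\in S$, the loop of $d$ covers a finite subgraph whose fundamental
group $S_0$ is a free factor of $S$, and $d\in V(S)$ if and only if
$d\in V(S_0)$. So the condition $d\in V(S)$ is open and closed; compare
\cite[Lemma~5.1]{T1}. Subgroups of finite index are isolated. Hence
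$\Roots$ is compact.

From now on we regard the members of $\Roots$ as subgroups of $G=E/D$.
By Proposition~\ref{prop:classical}(a), each is isomorphic to $A$.

Let $K\in\Roots$. A \emph{labelling} of $\Gamma_K$ assigns to each
positively oriented edge an element of some group $\Phi\in\V$. Let
$\rho(v,g)$ be the product of the labels along the path spelled by $g$
from $v$, with inverses on reversed edges. The stabilizer of every vertex
belongs to $\Roots$, so $\rho(v,D)=1$. Thus $\rho$ is a cocycle for the
action of $G$. Using a spanning tree, one sees that every homomorphism
$K\to\Phi$ has the form $\rho(o,\cdot)$.

\begin{lemma}[Separation]\label{lem:sep}
Let $K\in\Roots$, let $\Delta\subset\Omega_K\setminus\{o\}$ be finite,
let $\mathcal E$ be a finite set of edges, and let $G_1\triangleleft G$
have finite index. There is $L\le G_1$, $L\cong A$, with the following
property. For every finite $T\subseteq L$ there are $g\in G$ and a
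finitely supported labelling $\rho$ with values in $L$, trivial on
$\mathcal E$, such that for all $t\in T$:
\begin{itemize}
\item[(i)] $gtg^{-1}\in K$ and $\rho(o,gtg^{-1})=t$;
\item[(ii)] $\rho(v,gtg^{-1})=1$ for every $v\in\Delta$ fixed by
$gtg^{-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Up to conjugating all labels by one element, (i) and (ii) say that $t$
fixes $og$ and has label $t$ there, and that it has label $1$ at each
point of $\Delta g$ which it fixes.

\step{Step 1: passing to a limit.}
Let $\Omega^*\supseteq\Omega_K$ be the ultrapower of the $G$-set
$\Omega_K$ over a nonprincipal ultrafilter on $\mathbb N$. A sequence
$\mathbf g=(g_n)$ in $G$ gives a point $o\mathbf g\in\Omega^*$. Its
stabilizer is a limit of conjugates of $K$, so it lies in $\Roots$. The
orbit of $o\mathbf g$, together with the parts of $\Delta\mathbf g$ and
$\mathcal E$ lying in it, is a new instance of the lemma. We call it a
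\emph{limit instance}.

It suffices to treat one limit instance. Indeed, suppose that $f\in G$
and $\rho$ serve for $T$ there, and extend $\rho$ trivially to the other
orbits of $\Omega^*$. The required conditions hold at $o\mathbf gf$ and
on $\Delta\mathbf gf$, and they involve only finitely many vertices and
edges. Hence they hold in $\Gamma_K$ with $g=g_nf$ for a suitable $n$.

\step{Step 2: bounded automorphisms.}
If the distance from $og$ to $vg$, $g\in G$, is unbounded for some
$v\in\Delta$, there is a limit instance with smaller $\Delta$. By
induction we may assume that all these distances are bounded. Let
$\Theta$ be the graph on $\Omega_K$ with edges $\{og,vg\}$, where
$v\in\Delta$ and $g\in G$. There is a finite $U\subseteq G$ such that the
neighbours of each vertex $z$ lie in $zU$. The same holds in its
ultrapower $\Theta^*$. So $\Theta^*$ is locally finite and $G$-invariant,
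and the stabilizer $\Lambda(z)$ of the component of $z$ is transitive on
that component.

The condition $u\notin\Lambda(z)$ is a countable conjunction of
first-order conditions on $z$, and the ultrapower is countably saturated.
Enumerate $G$, and impose these conditions one after another whenever
they are consistent with those already imposed. This gives a point $z$
for which $\Lambda=\Lambda(z)$ is minimal under inclusion. Every
$u\in\Lambda$ has bounded displacement on the component of $z$, since
otherwise saturation would give $z_1$ with
$\Lambda(z_1)\subseteq\Lambda\setminus\{u\}$.

Pass to the limit instance at $z$, apply
Proposition~\ref{prop:classical}(c), and embed the resulting free abelian
group in $\mathbb R$. We may now assume that $K\le\Lambda$, that
$\Delta\subseteq o\Lambda$, and that there is a homomorphism
$\eta\colon\Lambda\to\mathbb R$, trivial on $K$, for which the
\emph{height} $\eta(ou)=\eta(u)$ has finite fibres on $o\Lambda$.

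\step{Step 3: construction of $L$.}
Choose a basis of the preimage of $\Lambda$ in $E$, a noncyclic free
group, and consider the Schreier graph of $o\Lambda$ for this basis. If
$\eta=0$, then $[\Lambda:K]<\infty$, so the basis is infinite; let
$b_1,b_2,\dots$ be distinct basis elements. If $\eta\ne0$, we may assume
that $\eta(s)>0$ for a basis element $s$; take another basis element $y$
and put $b_n=s^n[s,y]s^{-n}$.

Each $b_n$ permutes the finite union of the fibres that meet
$\Delta\cup\{o\}$. Infinitely many of them induce the same permutation
and lie in the same coset of $G_1$. From these choose a rapidly
increasing sequence of indices $m_1<n_1<m_2<\cdots$, and put
$a_i=b_{m_i}b_{n_i}^{-1}$. Then $a_i$ lies in $G_1$ and fixes
$\Delta\cup\{o\}$ pointwise.

List the loops spelled by $a_i$ from $v\in\Delta\cup\{o\}$ in order of
$i$ and, for fixed $i$, in order of $\eta(v)$. Each loop crosses exactly
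once an edge which no earlier loop uses. If $\eta=0$, take its edge with
letter $b_{n_i}$. If $\eta\ne0$, take its $y$-edge with highest terminal
vertex. This edge is crossed once, its terminal vertex has height
$\eta(v)+n_i\eta(s)$, and it determines $v$ when $i$ is given.

We can therefore prescribe the labels of all these loops, one after
another. This gives a homomorphism $\varphi\colon K\to A$ such that
$\varphi(a_i)=x_i$, and $\varphi(ua_iu^{-1})=1$ whenever $ou\in\Delta$.
Realize $\varphi$ by a labelling of $\Gamma_K$. Kill the finitely many
$x_i$ occurring in the labels on $\mathcal E$, and let $L$ be generated
by the remaining $a_i$. Since $L\in\V$, the map $\varphi$ identifies $L$
with the group generated by the remaining $x_i$. Given $T$, take $g=1$
and keep only the labels on the paths spelled by $T$ from
$\Delta\cup\{o\}$.
\end{proof}

\begin{corollary}\label{cor:sep}
Let $K_n\to K$ in $\Roots$, let
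$\Delta_n\subset\Omega_{K_n}\setminus\{o\}$ have bounded size, and let
$G_1\triangleleft G$ have finite index. After passing to a subsequence,
there is $L\le G_1$, $L\cong A$, with the following property. For every
finite $T\subseteq L$ there is $g\in G$ such that $gTg^{-1}\subseteq K$
and, for all large $n$, some $L$-valued labelling of $\Gamma_{K_n}$
satisfies \textup{(i)} and \textup{(ii)} for $K_n$ and $\Delta_n$.
\end{corollary}

\begin{proof}
We may assume that $\Delta_n$ consists of points $ou_1,\dots,ou_k$, with
$u_j$ independent of $n$, and of points whose distance from $o$ tends to
infinity. Then $u_j\notin K$. Apply Lemma~\ref{lem:sep} to $K$ and
$\{ou_1,\dots,ou_k\}$, and copy the labelling to $\Gamma_{K_n}$. For
large $n$, the paths of $gtg^{-1}$ from the distant points miss its
support.
\end{proof}

\begin{lemma}\label{lem:bounded}
Let $K_n\to K$ in $\Roots$, let $h_n\in H_n\in\Roots$, and let $b\ge1$ be
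an integer. Suppose that, for each finitely generated $Y\le K$ and all
large $n$, the elements of $Y\cap H_n$ fixing
$o\langle h_n\rangle\subseteq\Omega_{K_n}$ pointwise form a subgroup of
index at most $b$ in $Y$. Then $h_n\in K_n$ for all large $n$.
\end{lemma}

\begin{proof}
Otherwise we may assume that $h_n\notin K_n$ for all $n$. Apply
Corollary~\ref{cor:sep} to
$\Delta_n=\{oh_n^i:|i|\le2\ell\}\setminus\{o\}$. Let $T$ consist of
$2r+b$ basis elements $a_i$ of $L$ and all the quotients $a_ia_j^{-1}$,
and let $Y=g\langle T\rangle g^{-1}$. For large $n$ there are $r$
disjoint pairs $\{i,j\}$ such that $ga_ia_j^{-1}g^{-1}$ lies in $H_n$ and
fixes $o\langle h_n\rangle$ pointwise. Let $P$ be generated by these $r$
elements.

The corresponding $a_ia_j^{-1}$ are part of a basis of $L$. Composing the
labelling with a retraction, we get a labelling with values in $A_r$ and
with $\rho(o,P)=A_r$, so \eqref{eq:twist} is automatic.
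Lemma~\ref{lem:wreath} gives $\nu(H_n)<\nu(A_r)$, contrary to
\eqref{eq:nu}.
\end{proof}

\begin{lemma}\label{lem:virtnormal}
Let $K\in\Roots$, and let $H\le G$ belong to $\V$. Suppose that some
$G_1\triangleleft G$ of finite index normalizes $H$ and $K$. Then
$[H:H\cap K]<\infty$. If also $H\in\Roots$, then $H=K$.
\end{lemma}

\begin{proof}
Suppose that the index is infinite, and put $H_1=H\cap G_1$. The orbit
$oH_1\subseteq\Omega_K$ is infinite, and $K$ fixes it pointwise. Choose
$h\in H_1\setminus K$, put $\Delta=\{oh^i:|i|\le2\ell\}$, and choose
$f\in H_1$ with $o\notin\Delta f$. Apply Lemma~\ref{lem:sep} to
$(\Delta\cup\Delta f)\setminus\{o\}$, taking for $T$ a set of $r$ basis
elements of $L$, and retract the labels to $\langle T\rangle\cong A_r$.
For $p\in gTg^{-1}$, the element $pfp^{-1}f^{-1}$ lies in $H$, fixes
$\Delta$ pointwise, and has the same labels there as $p$. Applying
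Lemma~\ref{lem:wreath} to the group generated by these elements, we again
contradict \eqref{eq:nu}.

If $H\in\Roots$, then also $[K:H\cap K]<\infty$ by symmetry. So the
kernel of the action of $H$ on $oH$ has finite index in $K$.
Lemma~\ref{lem:bounded}, for constant sequences, gives $H\le K$. The
reverse inclusion follows by symmetry.
\end{proof}

\section{Finiteness of the family for locally virtually nilpotent
varieties}\label{sec:small}

\begin{proposition}\label{prop:small}
If $A$ is small, then $\Roots$ is finite.
\end{proposition}

\begin{proof}
Otherwise $\Roots$ has a nonisolated point $K$, so there are
$H_n,K_n\to K$ with $H_n\nleq K_n$. A finite connected subgraph of
$\Gamma_K$ of rank $r$ containing $o$ gives an $r$-generated $L\le K$ and
an $A_r$-valued labelling $\rho$, supported on $r$ edges, with
$\rho(o,L)=A_r$. We may assume that $L\le H_n\cap K_n$ and that $\rho$
has been copied to every $\Gamma_{K_n}$. All orbits below lie in
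$\Omega_{K_n}$, and all bounds are independent of $n$.

A word of length $k$ has a nontrivial label at no more than $rk$
vertices. So the set $Z_n$ of vertices $v\ne o$ at which one of the $r$
generators of $L$ has a nontrivial label has size at most a constant $z$.

\step{Step 1: the group induced by $H_n$ on $oH_n$ has exponent dividing
a constant $e$.}
This is clear unless $\Z\in\V$. In that case, map the labels to $\Z$ so
that $\rho(o,a)=1$ for a fixed $a\in L$. Let $A_2$ have a normal
nilpotent subgroup of index $m$ and class $c$. For $h\in H_n$, the group
$Y=\langle a^m,h^m\rangle$ has class at most $c$. Let $\bar Y$ be the
group it induces on $oY$, and let $y\in Y$ have central image.

Then $a^m$ fixes $o\langle y\rangle$ pointwise. Put
$f(i)=\rho(oy^i,a^m)$. The label of $[a^m,y]$ at $oy^i$ is
$f(i-1)-f(i)$. Iterating, we see that the $c$th difference of $f$
vanishes. Since $f$ is bounded, it is constant, with value $m\ne0$. Hence
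$|o\langle y\rangle|$ is bounded. The centre of $\bar Y$ is semiregular,
so its exponent divides a constant $k$. The exponent of the nilpotent
group $\bar Y$ then divides $k^c$. Thus $h^{mk^c}$ fixes $o$ for every
$h\in H_n$, which proves the claim.

It follows that finitely generated subgroups of $H_n$ induce finite
groups on $oH_n$, and that $L$ induces a group of order at most a
constant $l$.

\step{Step 2: if $L\le Y\le H_n$, where $Y$ is finitely generated and
moves $o$, then $oY$ meets $Z_n$.}
Otherwise $\rho(v,L)=1$ for all $v\in oY\setminus\{o\}$. Use bars for the
groups induced on $oY$, and let $q$ be a prime dividing $|oY|$. Choose a
Sylow $q$-subgroup $S$ of the stabilizer $\bar Y_o$ containing a Sylow
$q$-subgroup of $\bar L$. It is not a Sylow subgroup of $\bar Y$. So some
$h\in Y$ moves $o$, while $\bar h$ normalizes $S$ and $\bar h^q\in S$.
The preimage $P$ of $S$ in $L$ has index prime to $q$ and fixes the $q$
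points of $o\langle h\rangle$.

Choose an $r$-generated finite $q$-group $Q\in\V$ on which $\nu$ attains
its minimum over all finite $q$-groups in $\V$. Map $A_r$ onto $Q$. Then
$\rho(o,P)=Q$, so the labels on $o\langle h\rangle$ define an epimorphism
$\langle P,h\rangle\to Q\wr C_q$. By Lemma~\ref{lem:wreath}, this
contradicts the choice of $Q$.

\step{Step 3: if such a group $Y$ is primitive on $oY$, then $|oY|$ is
bounded.}
Let $M$ be a minimal normal subgroup of $\bar Y$; it is transitive. By
Step~2, if $M_1\le M$ is normalized by $\bar L$ and moves $o$, then
$oM_1=o\bar LM_1$ meets $Z_n$.

If $M$ is elementary abelian, identify it with $oY$. For each point of
$Z_n\cap oY$ choose a hyperplane missing it. The intersection of all
$\bar L$-conjugates of these hyperplanes must be trivial. Hence
$|M|\le e^{zl}$.

Otherwise $M$ is a product of $k$ nonabelian simple groups, whose orders
are bounded by Proposition~\ref{prop:classical}(f). Collect the factors
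into $\bar L$-orbits, so that $M=M_1\times\dots\times M_s$ with
$s\ge k/l$. Each $M_j$ moves $o$, being normal in a transitive group.
So each $oM_j$ meets $Z_n$. We show that no $v\ne o$ lies in three of
these orbits, which gives $k\le2zl$.

Suppose that $v=ot_1=ot_2=ot_3$ with $t_j\in M_j$. Then $t_1t_2^{-1}$ and
$t_1t_3^{-1}$ lie in $M_o$. The product of the projections of $M_o$ to
the simple factors is normalized by $\bar Y_o$, so by primitivity it is
$M_o$ or $M$. In the first case $t_1\in M_o$. In the second case, by
Proposition~\ref{prop:classical}(g), the supports of $t_1t_2^{-1}$ and
$t_1t_3^{-1}$ are unions of supports of diagonal factors of $M_o$. So is
their intersection, which is the support of $t_1$, and again
$t_1\in M_o$. Thus $v=o$.

\step{Step 4: conclusion.}
Choose finitely generated groups $L_n$ with $L\le L_n\le H_n\cap K_n$ so
that each element of $K$ lies in $L_n$ for all large $n$. Adjoin to $L_n$
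an element of $H_n\setminus K_n$. In the resulting group, the stabilizer
of $o$ has finite index; let $Y_n$ be a minimal subgroup properly
containing it. Then $Y_n$ is finitely generated, contains $L_n$, and is
primitive on $oY_n$. By Step~3, the kernel of this action has bounded
index in $Y_n$. Any choice of $h_n\in Y_n\setminus K_n$ now contradicts
Lemma~\ref{lem:bounded}.
\end{proof}

\section{Intersections with finitely generated subgroups}

\begin{lemma}\label{lem:ends}
Suppose that $A$ is not small. Let $Y\le G$ be a finitely generated group
in $\V$, and let $N\triangleleft Y$ be small. If $Y\cap S\le N$ for some
$S\in\Roots$, then $Y/N$ is virtually cyclic.
\end{lemma}

\begin{proof}
Suppose not. Then $Q=Y/N$ is one-ended by
Proposition~\ref{prop:classical}(d). The subgroups $S\in\Roots$ with
$Y\cap S\le N$ form a closed $Y$-invariant set. As in the theory of
uniformly recurrent subgroups~\cite{GW}, we take $S$ in a minimal
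nonempty closed $Y$-invariant subset.

Represent generators of $Y$ by nonempty words in the basis of $E$, of
total length $\lambda$, and form a bouquet of circles subdivided
according to these words. Let $\Sigma$ and $\mathcal Q$ be its coverings
corresponding to the $Y$-sets $oY\subseteq\Omega_S$ and $Q$. There are
natural maps
\[
\mathcal Q\xleftarrow{\ \theta\ }\Sigma\xrightarrow{\ \iota\ }\Gamma_S.
\]
Here $\theta$ is a covering, and each vertex or edge has at most
$\lambda$ preimages under $\iota$. A \emph{copy} of a finite connected
subgraph $B\subseteq\Sigma$ is its image under an embedding into
$\Sigma$, over the bouquet, which preserves both equality and inequality
of the $\iota$-images of edges. By minimality, every vertex of $\Sigma$
lies within bounded distance of a copy of $B$.

Let $p$ be a prime dividing the exponent of the nontrivial group
$A/\Rad A$, or any prime if that exponent is infinite. If $p\nmid k$,
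then $\langle x_1^k,x_2^k,\dots\rangle$ is not small, because it maps
onto the normal subgroup $A^k\nleq\Rad A$.

\step{Step 1: every loop in $\Sigma$ has zero chain modulo $p$ in
$\Gamma_S$.}
Otherwise some edge $e$ has a coefficient $k$ prime to $p$ in the chain
of a loop $\gamma$. Choose such an $e$ with $|\iota^{-1}(e)|$ maximal,
and let $B$ be a finite connected subgraph containing $\gamma$ and
$\iota^{-1}(e)$. Take disjoint copies $B_1,\dots,B_n$, ordered by their
distance from $o$, and let $e_i$ be the edges of $\Gamma_S$ corresponding
to $e$. By maximality, $\iota^{-1}(e_i)\subseteq B_i$.

Label $e_i$ by $x_i\in A_n$ and all other edges trivially. Join the copy
of $\gamma$ in $B_i$ to $o$, using a path in $B_i$ and a shortest path
from $B_i$ to $o$. The resulting element of $Y\cap S$ has label
$c_ix_i^kc_i^{-1}$ with $c_i\in\langle x_1,\dots,x_{i-1}\rangle$. The
assignment $x_i\mapsto c_ix_ic_i^{-1}$ is an automorphism of $A_n$. So
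$\langle x_1^k,\dots,x_n^k\rangle$ is a section of $N$ for every $n$,
contrary to the choice of $p$.

\step{Step 2: there is $R$ such that the complement of every $R$-ball in
$\Sigma$ has at least two infinite components.}
By Proposition~\ref{prop:classical}(d), there is $k$ such that
$\lambda+1$ disjoint rays start in every $k$-ball of $\mathcal Q$. They
lift to $\Sigma$. Hence, for any edge $e$, a vertex at distance more than
$k$ from $\iota^{-1}(e)$ lies in an infinite component of
$\Sigma\setminus\iota^{-1}(e)$.

Call $e$ \emph{essential} if it has a nonzero coefficient modulo $p$ in
the chain of a path in $\Sigma$ whose ends are at distance more than $k$
from $\iota^{-1}(e)$. By Step~1, these ends lie in different infinite
components of $\Sigma\setminus\iota^{-1}(e)$. Essential edges exist.
Indeed, take a path whose ends have images more than $2k+3$ apart in
$\Gamma_S$. The support of its chain modulo $p$ connects these images, so
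it contains an edge at distance more than $k$ from both.

Choose an essential $e$ with $|\iota^{-1}(e)|$ maximal. Let $B$ be a
finite connected subgraph containing $\iota^{-1}(e)$, a path as in the
definition, and the $(k+1)$-balls about its ends. Every copy of $B$ gives
an essential edge, whose whole preimage lies in that copy by maximality.
For large $R$, every $R$-ball contains a copy of $B$. This proves the
claim.

\step{Step 3: a finitely generated subgroup of $N$ has exponential
growth.}
Since $Q$ is one-ended, there is $R_1>R$ such that any two vertices at
distance $R_1$ from $q\in Q$ are joined outside the ball $B(q,R)$ by a
path of bounded length. Choose $q_1,q_2,q_3\in Q$ very far from $1$ and
from each other, and put $\mathcal B_i=B(q_i,R)$. Paths in $\mathcal Q$
can then be diverted around each $\mathcal B_i$ without meeting the
others.

Let $z\in\theta^{-1}(1)$ and $i\in\{1,2,3\}$. Lift a path from $1$ to
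$q_i$ avoiding the other two balls, starting at $z$ and ending at $c$,
say. Put $B=B(c,R)$. Choose an infinite component $U$ of
$\Sigma\setminus B$ not containing $z$, and continue along a geodesic to
a vertex of $U$ at distance $3R_1$ from $c$. In at most $2R_1$ more
steps, which cannot meet $B$, we reach a vertex whose image is at
distance at least $R_1$ from $q_i$. Finally, lift a path from this image
to $1$ avoiding all three balls $\mathcal B_j$.

We have constructed a path of bounded length from $z$ to a vertex
$z\cdot i\in\theta^{-1}(1)$; we say that it has \emph{type} $i$. It meets
a ball $B\subseteq\theta^{-1}(\mathcal B_i)$ which separates its ends,
and it avoids $\theta^{-1}(\mathcal B_j)$ for $j\ne i$.

Consider a concatenation $\gamma_1\cdots\gamma_n$ of such paths or their
reverses, in which consecutive types differ. Let $\gamma_s$ run from
$z_{s-1}$ to $z_s$ and have ball $B_s$. Let $U_s$ be the component of
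$z_s$ in $\Sigma\setminus B_s$. The connected set
$\gamma_{s+1}\cup B_{s+1}$ misses $B_s$, so it lies in $U_s$. Likewise,
$B_s$ lies in the component of $z_s$ in $\Sigma\setminus B_{s+1}$, which
is not $U_{s+1}$. So the connected set $U_{s+1}\cup B_{s+1}$ misses
$B_s$, and $U_{s+1}\subseteq U_s$. Thus $z_n\in U_1$, and $z_n\ne z_0$.

It follows that the $3\cdot2^{n-1}$ vertices $o\cdot i_1\cdots i_n$ with
$i_s\ne i_{s+1}$ are distinct. Each is reached from $o$ by a product of
$n$ elements of a fixed finite subset of $N$. This is impossible, since
finitely generated virtually nilpotent groups have polynomial growth.
\end{proof}

\section{Passing to a smaller variety}

In this section $A$ is not small. We find a nontrivial verbal subgroup
common to all members of $\Roots$.

\begin{lemma}\label{lem:radical}
Let $K_n\to K$ in $\Roots$, let $H_n\in\Roots$, and let
$G_1\triangleleft G$ have finite index. Suppose that each element of
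$K\cap G_1$ normalizes $\Rad H_n$ for all large $n$. Then
$\Rad H_n\le K_n$ for all large $n$.
\end{lemma}

\begin{proof}
Choose $s$ such that $A_{s-2}$ is not virtually nilpotent. Then $A_s$ has
no small normal subgroup with virtually cyclic quotient. Indeed, such a
quotient would map with finite kernel onto $1$, $\Z$ or $C_2*C_2$. By
Grushko's theorem and Nielsen transformations, $s-2$ elements of some
basis would map trivially, making $A_{s-2}$ small-by-finite.

If the lemma fails, we may assume that there are
$h_n\in\Rad H_n\setminus K_n$. Apply Corollary~\ref{cor:sep} with
$\Delta_n=\{oh_n\}$, and let $Y\cong A_s$ be generated by $s$ basis
elements of $L$. By Lemma~\ref{lem:ends}, for each $S\in\Roots$ the
normal closure of $Y\cap S$ in $Y$ is not small. Finitely many elements
of $Y\cap S$ witness this. By compactness, $Y$ has a finite generating
set $T$ such that the normal closure of $T\cap S$ is not small for any
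$S\in\Roots$.

Take $g$ and $\rho$ for this $T$ and a large $n$, and retract the labels
to $Y$. The group $gYg^{-1}$ lies in $K_n$ and normalizes $\Rad H_n$. So
\[
N=\rho(o,K_n\cap\Rad H_n)
\]
is a small normal subgroup of $Y$. Let $S$ be the stabilizer of $oh_ng$.
For $t\in T\cap S$, the element $p=gtg^{-1}$ fixes $o$ and $oh_n$, with
labels $t$ and $1$. Hence $ph_np^{-1}h_n^{-1}$ lies in $K_n\cap\Rad H_n$
and has label $t$ at $o$. Thus $T\cap S\subseteq N$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:radical}
All members of $\Roots$ have the same radical.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:radical} with $G_1=G$ and $H_n\to K$. It shows that
each $K\in\Roots$ has a neighbourhood $\mathcal U$ such that
$\Rad S_1\le S_2$ for all $S_1,S_2\in\mathcal U$. Cover $\Roots$ by
finitely many such neighbourhoods. The radicals of the members of one
neighbourhood normalize each other, so they generate a small group.

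We claim that
\begin{equation}\label{eq:rad}
K\cap\Rad H\le\Rad K\qquad(H,K\in\Roots).
\end{equation}
Let $c\in K\cap\Rad H$. The group $K\cong A$ has infinitely many basis
elements $y_j$, not occurring in $c$, such that all $H^{y_j}$ lie in one
member of the cover. The elements $c^{y_j}$ then generate a small group.
An endomorphism of $K$ maps this group onto the normal closure of $c$ in
$K$. This proves \eqref{eq:rad}.

By \eqref{eq:rad}, the radical is constant on each member of the cover.
So there are finitely many radicals, and some $G_1\triangleleft G$ of
finite index normalizes them all. Lemma~\ref{lem:radical}, for constant
sequences, now gives $\Rad H\le K$ for all $H,K\in\Roots$. It remains to
apply \eqref{eq:rad} again.
\end{proof}

For the rest of the section assume that $\Rad A=1$. Then no nontrivial
subnormal subgroup of $A$ is small. In particular, such a subgroup has
trivial centre and is not soluble. Let $\nu_0$ be the maximum of $\nu$
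over these subgroups.

\begin{lemma}\label{lem:generic}
Let $L\le G$, $L\cong A$, and let $m,k\ge0$. There is a finite
$T\subseteq L$ such that, for all $S_1,\dots,S_m\in\Roots$, the $k$th
derived subgroup of $P=\langle T\cap S_1\cap\dots\cap S_m\rangle$
satisfies $\nu(P^{(k)})\le\nu_0$.
\end{lemma}

\begin{proof}
Call a sequence $(g_i)$ in $L$ \emph{generic} if there are sets
$X_1\subseteq X_2\subseteq\cdots$ with the following properties: their
union is a nontrivial subnormal subgroup $X$ of $L$; we have
$g_i\in X_i$; and every assignment $g_i\mapsto u_i\in X_i$ extends to an
endomorphism of $L$. A basis of $L$ is generic. For a generic sequence,
every finitely generated subgroup of $X$ is a section of
$P=\langle g_1,g_2,\dots\rangle$. Hence $P$ is not small, and
$\nu(P^{(k)})\le\nu(X^{(k)})\le\nu_0$.

We show that $P\cap S$ contains a generic sequence for each
$S\in\Roots$. Choose $s$ such that $Y=\langle g_1,\dots,g_s\rangle$ is
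not virtually cyclic. By Lemma~\ref{lem:ends} with $N=1$, and by
compactness, some finite subset of $Y\setminus\{1\}$ meets every member
of $\Roots$. Apply this to the groups $g_jSg_j^{-1}$. We get
$1\ne t\in Y$ and an infinite set $J$ of indices $j>s$ such that
$t^{g_j}\in S$.

Split $J$ into consecutive blocks of sizes $2,4,6,\dots$. If
$j_1<\dots<j_{2n}$ is the $n$th block, put
\[
g_n^*=t^{g_{j_1}}(t^{-1})^{g_{j_2}}\cdots
t^{g_{j_{2n-1}}}(t^{-1})^{g_{j_{2n}}}\in P\cap S.
\]
Let $X_n^*$ be the set of values of this expression when each $g_j$ is
replaced by an arbitrary element of $X_j$. These sets increase with $n$.
Their union is the normal subgroup $[X,t]$ of $X$, which is nontrivial
because $X$ has trivial centre. Endomorphisms fixing $g_1,\dots,g_s$
realize all assignments $g_n^*\mapsto u_n\in X_n^*$. So $(g_n^*)$ is
generic.

By induction, $L\cap S_1\cap\dots\cap S_m$ contains a generic sequence.
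Finitely many of its terms already generate a group with
$\nu(P^{(k)})\le\nu_0$. The compactness of $\Roots^m$ gives $T$.
\end{proof}

For $S\cong A$, let $W(S)$ be generated by all subnormal subgroups $X$ of
$S$ with $\nu(X)\ge\nu_0$. It is nontrivial. It is mapped into itself by
surjective endomorphisms, so it is verbal.

\begin{proposition}\label{prop:semisimple}
If $\Rad A=1$, then $W(S)$ is the same for all $S\in\Roots$.
\end{proposition}

\begin{proof}
Let $H,K\in\Roots$, and let
$X=X_k\triangleleft\dots\triangleleft X_0=H$ with $\nu(X)\ge\nu_0$.
Suppose that $h\in X\setminus K$. Put
\[
\Delta_j=\{oh^i:|i|\le2\ell+k-j\}\subseteq\Omega_K\qquad(0\le j\le k).
\]
Apply Lemma~\ref{lem:sep} to $\Delta_0\setminus\{o\}$, with $\mathcal E$
containing the paths of $h,\dots,h^{2\ell}$ from $o$. Take $T\subseteq L$
from Lemma~\ref{lem:generic} with $m=|\Delta_0|$, and then take $g$ and
$\rho$. Let $P_0$ be generated by those elements of $gTg^{-1}$ which lie
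in $H$ and fix $\Delta_0$ pointwise. Lemma~\ref{lem:generic}, applied to
$H^g$ and the stabilizers of the points $vg$,
$v\in\Delta_0\setminus\{o\}$, gives
$\nu(\rho(o,P_0)^{(k)})\le\nu_0$.

Let $P_{j+1}$ be generated by the elements $[[p_1,h],p_2]$ with
$p_1,p_2\in P_j$. By induction, $P_j\le X_j$, the group $P_j$ fixes
$\Delta_j$ pointwise, and its labels on $\Delta_j\setminus\{o\}$ are
trivial. Since $\rho(o,[p_1,h])=\rho(o,p_1)^{-1}$, we also have
$\rho(o,P_{j+1})=\rho(o,P_j)'$. Condition \eqref{eq:twist} holds by the
choice of $\mathcal E$. So Lemma~\ref{lem:wreath} gives
\[
\nu(X)<\nu(\rho(o,P_k))\le\nu_0,
\]
a contradiction.

Thus $X$ lies in the intersection of all members of $\Roots$, and it is
subnormal there. That intersection is normal in $G$. Hence $X$ is
subnormal in every $K\in\Roots$, and $W(H)\le W(K)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
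Since $V(H)\ne1$, the variety $\V$ is proper. Replace $F$ by
$\langle H,K\rangle$, so that $V(H)=V(K)$ is normal in $F$. If $F$ is
cyclic, then $H^e=K^e$ for some $e\ge1$, and $H=K$.

Otherwise, let $E$ be a noncyclic free factor of $F$ of finite rank which
meets $V(H)$ nontrivially. By Proposition~\ref{prop:classical}(a), the
groups $H\cap E$ and $K\cap E$ are retracts of $H$ and $K$, so
\[
V(H\cap E)=V(H)\cap E=V(K)\cap E=V(K\cap E).
\]
The group $F$ is the union of such factors. We may therefore assume that
$F=E$ and $1\ne D=V(H)=V(K)\triangleleft E$. If $H$ and $K$ both have
finite index, Proposition~\ref{prop:finiteindex} applies.

Suppose that both have infinite index. Replace $V$ by the union of all
sets of words $U$ with $U(H)=U(K)\triangleleft E$, and change $D$, $A$
and $\Roots$ accordingly. If $A$ were not small, then
Proposition~\ref{prop:radical} (when $\Rad A\ne1$) or
Proposition~\ref{prop:semisimple} (when $\Rad A=1$) would give a set of
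words $U$ for which $U(S)$ is the same for all $S\in\Roots$ and properly
contains $D$. This subgroup would be normal in $E$, since $\Roots$ is
invariant under conjugation. That contradicts the choice of $V$. So $A$
is small. By Proposition~\ref{prop:small}, the kernel of the action of
$G$ on $\Roots$ has finite index, and Lemma~\ref{lem:virtnormal} gives
$H=K$.

Finally, suppose that $H$ has finite index and $K$ has infinite index.
The previous case, applied to $K$ and its conjugates, shows that
$K\triangleleft E$. The core of $H$ normalizes both subgroups, so
Lemma~\ref{lem:virtnormal} gives $[H:H\cap K]<\infty$. This contradicts
$[E:K]=\infty$.
\end{proof}

\begin{corollary}[Automorphisms and normalizers]
Let $H$ be a subgroup of a free group $F$ with $V(H)\ne1$. An
automorphism of $F$ preserves $H$ if and only if it preserves $V(H)$. In
particular,
\[
\Norm_F(V(H))=\Norm_F(H).
\]
\end{corollary}

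\begin{proof}
Every automorphism $\alpha$ satisfies $\alpha(V(H))=V(\alpha(H))$. Apply
Theorem~\ref{thm:main} to $H$ and $\alpha(H)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ab} M.~Ab\'ert, Group laws and free subgroups in topological
groups, \emph{Bull. London Math. Soc.} 37 (2005), 525--534.
\bibitem{AL} M.~Auslander, R.\,C.~Lyndon, Commutator subgroups of free
groups, \emph{Amer. J. Math.} 77 (1955), 929--931.
\bibitem{Br} Bronshtein, Verbal subgroups of free groups, \emph{Dokl.
Akad. Nauk SSSR} 172 (1967), no.~2, 255--257.
\bibitem{Dun} M.\,J.~Dunwoody, On verbal subgroups of free groups,
\emph{Arch. Math.} 16 (1965), 153--157.
\bibitem{Ga} W.~Gasch\"utz, \"Uber modulare Darstellungen endlicher
Gruppen, die von freien Gruppen induziert werden, \emph{Math. Z.} 60
(1954), 274--286.
\bibitem{GW} E.~Glasner, B.~Weiss, Uniformly recurrent subgroups,
\emph{Contemp. Math.} 631 (2015), 63--75.
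\bibitem{Jo} G.\,A.~Jones, Varieties and simple groups, \emph{J. Austral.
Math. Soc.} 17 (1974), 163--173.
\bibitem{KMS} I.~Kapovich, A.~Myasnikov, V.~Shpilrain,
\emph{Combinatorial Group Theory: Open Problems on Infinite Groups},
De Gruyter, 2026.
\bibitem{KS} A.~Karrass, D.~Solitar, On finitely generated subgroups of a
free group, \emph{Proc. Amer. Math. Soc.} 22 (1969), 209--213.
\bibitem{Kourovka} E.\,I.~Khukhro, V.\,D.~Mazurov (eds.), \emph{The
Kourovka Notebook}, arXiv:1401.0300.
\bibitem{HN} H.~Neumann, \emph{Varieties of Groups}, Springer, 1967.
\bibitem{PN} P.\,M.~Neumann, On word subgroups of free groups,
\emph{Arch. Math.} 16 (1965), 6--21.
\bibitem{Rob} D.\,J.\,S.~Robinson, \emph{Finiteness Conditions and
Generalized Soluble Groups}, Part~1, Springer, 1972.
\bibitem{Sc} L.\,L.~Scott, Representations in characteristic $p$,
\emph{Proc. Sympos. Pure Math.} 37 (1980), 319--331.
\bibitem{St} J.~Stallings, \emph{Group Theory and Three-Dimensional
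Manifolds}, Yale University Press, 1971.
\bibitem{Th} C.~Thomassen, The Hadwiger number of infinite
vertex-transitive graphs, \emph{Combinatorica} 12 (1992), 481--491.
\bibitem{Tr} V.\,I.~Trofimov, Automorphisms of graphs and a
characterization of lattices, \emph{Math. USSR-Izv.} 22 (1984), 379--391.
\bibitem{T1} A.~Tursunbaev, Subgroups of free groups with the same
derived subgroup, arXiv:2609.06755 (2026).
\bibitem{T2} A.~Tursunbaev, A one-sided Auslander--Lyndon theorem,
arXiv:2610.00804 (2026).
\end{thebibliography}
\end{document}
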